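\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathcal B}
\newcommand{\AN}{\mathcal A}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}

\title[A short proof of corrector bounds for degenerate conductances]{A short proof of moment bounds on correctors for degenerate random conductances}
\author{Claude}
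\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider i.i.d.\ conductances $a$ on $\Z^d$ such that $a$ and $a^{-1}$ have finite moments of a large order $\gamma$. Gloria and Qi proved that averages of the gradients of the corrector and of the flux corrector obey the central limit scaling in $L^{\gamma/C_1}$, where $C_1$ depends on $d$ and on an ellipticity ratio. We give a short proof of their theorem, which also yields $C_1=4$. It uses neither Meyers estimates nor random radii. Plancherel's identity reduces the problem to pointwise moment bounds for plane-wave data, and these follow by conditioning on the conductances in one box.

\medskip\noindent
{\sc MSC-class:} 35R60, 35B27, 60K37
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of Gloria and Qi \cite{GQ}. We first recall the question and what is known about it. We then state the result and explain where the argument departs from earlier ones.

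\subsection{Fluctuations of correctors and degeneracy}

In a random conductance model, the corrector $\phi$ is the function one adds to a linear function to make it harmonic. Its gradient is stationary and centered. For independent conductances, the average of $\nabla\phi$ over a ball of radius $R$ should therefore be of order $R^{-d/2}$, as in the central limit theorem (CLT). When the conductances may be close to $0$ or to $\infty$, one also asks how many moments of the rescaled average stay bounded as $R\uparrow\infty$. The table lists some answers.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Coefficients & Integrability at the CLT scale & Reference\\
\hline
i.i.d., uniformly elliptic & all moments & \cite{GO,GNO,MO}\\
\hline
log-normal (on $\R^d$) & log-normal tails & \cite{CGQ}\\
\hline
i.i.d., $\E[a^\gamma+a^{-\gamma}]<\infty$ & order $\gamma/C_1$, $C_1$ depends on the law & \cite{GQ}\\
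\hline
i.i.d., $\E[a^\gamma+a^{-\gamma}]<\infty$ & order $\gamma/4$ & Theorem~\ref{thm}\\
\hline
\end{tabular}
\end{center}

Earlier quantitative results under moment assumptions are due to Andres and Neukamm \cite{AN}. Bella and Kniely \cite{BK} treat degenerate coefficients with stretched-exponential moments.

\subsection{Assumptions and main results}

We write $e=(x,i)$ for the edge from $x\in\Z^d$ to $x+\vec e_i$, and we identify vector fields with functions on edges. Let $(a_e)$ be positive i.i.d.\ random variables. For some $\gamma\ge d+1$, assume that
\begin{equation}\label{e.mom}
\Gamma:=\E[a^\gamma]^{\frac1\gamma}+\E[a^{-\gamma}]^{\frac1\gamma}<\infty,
\quad\text{and set}\quad
\Lambda:=\E[a^{d+1}]^{\frac1{d+1}}\,\E[a^{-(d+1)}]^{\frac1{d+1}}.
\end{equation}
The corrector $\phi_i$ and the flux corrector $\sigma_{ijk}$ solve
\begin{equation}\label{e.cor}
\nabla^*\cdot q_i=0,\qquad -\Delta\sigma_{ijk}=\nabla_jq_{ik}-\nabla_kq_{ij},\qquad\text{where } q_i:=a(\nabla\phi_i+\vec e_i).
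\end{equation}
Their gradients are stationary, integrable and centered, and $\E[a|\nabla\phi_i|^2]<\infty$. The existence of such solutions is known \cite{ADS,BFO}, and our proof recovers it for the values of $\gamma$ we consider. Uniqueness is standard too; we recall the argument in Appendix~\ref{app}.

\begin{lemma}\label{lem.unique}
These properties determine $\nabla\phi_i$ and $\nabla\sigma_{ijk}$ almost surely.
\end{lemma}

We can now state the result.

\begin{theorem}\label{thm}
Assume \eqref{e.mom} with $\gamma\ge\max\{12,2d\}$. There is a constant $C_0$, depending only on $d$ and $\Lambda$, such that for every component $\psi$ of $(\phi,\sigma)$ and every finitely supported $g:\Z^d\to\R^d$,
\begin{equation}\label{e.main}
\E\Big[\Big|\sum_{\Z^d}g\cdot\nabla\psi\Big|^{\frac\gamma4}\Big]^{\frac4\gamma}\le(\gamma\Gamma)^{C_0}\|g\|_{\ell^2}.
\end{equation}
In particular, with $B_R:=\{x\in\Z^d:|x|\le R\}$,
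\begin{equation}\label{e.balls}
\sup_{R\ge1}\ \E\Big[\Big|\frac{R^{d/2}}{|B_R|}\sum_{B_R}\nabla(\phi,\sigma)\Big|^{\frac\gamma4}\Big]^{\frac4\gamma}\le C(d)\,(\gamma\Gamma)^{C_0}.
\end{equation}
\end{theorem}

Estimate \eqref{e.balls} is \cite[Theorem~1]{GQ}. There the moment has order $\gamma/C_1$ and one needs $\gamma\ge C_2$, for unspecified constants $C_1,C_2$ that depend on $d$ and $\Lambda$. Here $C_1=4$ and $C_2=\max\{12,2d\}$. We do not claim that these values are optimal. The growth bounds of \cite{GQ} follow with the same exponent.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm}, for all $x\in\Z^d$,
\[
\E\big[|\psi(x)-\psi(0)|^{\frac\gamma4}\big]^{\frac4\gamma}\le C(d)\,(\gamma\Gamma)^{C_0}
\begin{cases}|x|^{1/2}&\text{if }d=1,\\ \log^{1/2}(1+|x|)&\text{if }d=2,\\ 1&\text{if }d\ge3.\end{cases}
\]
\end{corollary}

\subsection{Comparison to the literature and strategy of the proof}

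Like \cite{GQ}, we follow Naddaf and Spencer \cite{NS} and Gloria and Otto \cite{GO} in applying a concentration inequality to $\sum g\cdot\nabla\phi$. This produces a sum of the form $\sum|\nabla\phi+\vec e_i|^2|\nabla u|^2$, where $u$ solves a dual equation with datum $g$. Two things are then needed: a way to separate the two factors, and moments of $\nabla\phi$.

In \cite{GQ}, which builds on \cite{CG,CGQ}, the factors are separated by an annealed Meyers estimate. Its proof goes through a random ellipticity radius, Gehring's lemma, a Calder\'on--Zygmund-type lemma, duality and interpolation. The moments of $\nabla\phi$ come from a second random radius and a two-scale Sobolev inequality. A truncation and the uniformly elliptic theory ensure that all moments are finite to begin with.

We use none of these tools. The proof takes place on a large torus, where the equation is a finite linear system, and it has three steps.
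\begin{enumerate}
\item Hole-filling shows that, with overwhelming probability, a dipole has little energy outside a box whose size is polynomial in $\gamma\Gamma$.
\item We condition on the conductances in that box. By (1), the outer conductances have little influence at the center. An absorption argument then bounds high moments of the solution for every plane-wave datum.
\item By the energy estimate and H\"older's inequality, moments of $\sum|\nabla\phi+\vec e_i|^2|\nabla u|^2$ are controlled by $\E\sum|\nabla\phi+\vec e_i|^{2p}|\nabla u|^2$. This is a translation-invariant \emph{quadratic} form in $g$. Its norm is thus attained at a plane wave, and (2) applies.
\end{enumerate}
The quantitative inputs are the Efron--Stein inequality for higher moments and the Poincar\'e--Sobolev inequality on one fixed domain.

Several ideas are borrowed. Hole-filling is due to Widman \cite{W}. It is used to close moment estimates in \cite{FN,CG,CGQ,GQ}, and we handle the degenerate weight in it by H\"older's and Sobolev's inequalities as in \cite{BFO,GQ}. Step (2) is modeled on Marahrens and Otto \cite{MO} and on Ben-Artzi, Marahrens and Neukamm \cite{BMN}. For uniformly elliptic coefficients, they pass from low to high moments by absorbing a term that is estimated through stationarity and the $\ell^2$ bound on the mixed gradient of the Green function. Their small factor comes from a logarithmic Sobolev inequality, and ours from conditioning. Plane-wave correctors appear in the work of Conlon and Naddaf \cite{CN} and Conlon and Spencer \cite{CS}. The field $(a-1)(\nabla\phi+\vec e_i)$ used below is a variant of the commutator of \cite{DGO}. We have not found in the literature the conditioning in (2), or the use of (3) in place of a Meyers estimate.

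Our argument uses the independence of the conductances, which is the hypothesis of \cite[Theorem~1]{GQ}, and not merely a spectral gap. It does not give the Meyers estimates of \cite{GQ}, which have other applications.

\subsection{Notation}
\begin{itemize}
\item $\nabla$ and $\nabla^*$ are the forward and backward difference gradients, and $\Delta=\nabla^*\cdot\nabla$. Products of fields are taken edge by edge.
\item A random field $\Psi$ is stationary if $\Psi(a;x+z)=\Psi(\tau_za;x)$, where $\tau_za:=a(\cdot+z)$.
\item $\|X\|_s:=\E[|X|^s]^{1/s}$. Norms in space are written $\|\cdot\|_{\ell^s}$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $\ell^2$.
\item For a finite set of edges $\BB$, $\E_\BB$ is the conditional expectation given $(a_e)_{e\in\BB}$.
\item $b_e:=a_e+a_e^{-1}\ge2$ and $b_\BB:=\max_{e\in\BB}b_e$. Thus $\Gamma\ge2$ and $\|b_\BB\|_\gamma\le|\BB|\Gamma$. A prime refers to a second conductance field $a'$.
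\item $C$ denotes constants that depend only on $d$, and $C_\Lambda$ constants that depend only on $d$ and $\Lambda$. Since $\gamma\Gamma\ge24$, both can be absorbed into powers of $\gamma\Gamma$.
\end{itemize}

\section{Structure of the proof}\label{sec.structure}

Until Section~\ref{sec.limit} we assume that $d\ge2$ and $\gamma\ge\max\{12,2d\}$. We work with i.i.d.\ conductances on the torus $\T:=(\Z/L\Z)^d$, where $L$ is odd and large enough in terms of $d,\gamma,\Gamma,\Lambda$. We identify $\T$ with the cube of side $L$ centered at $0$. No constant depends on $L$.

\subsection{Energy estimates and hole-filling}

Let $\GG$ be the space of gradients of complex functions on $\T$. For a complex field $g$, define $h=h(a,g)$ and $H=H(a,g)$ by
\begin{equation}\label{e.h}
h-g\in\GG,\qquad ah-g\perp\GG,\qquad H:=\sqrt a\,h .
\end{equation}
In other words, $h=g+\nabla u$ with $-\nabla^*\cdot a\nabla u=\nabla^*\cdot(a-1)g$. So $h$ exists, is unique, depends linearly on $g$, and is real if $g$ is. Constant fields are orthogonal to $\GG$, so that $h(a,\vec e_i)=\vec e_i+\nabla\phi_i^L$, where $\phi_i^L$ is the periodic corrector. The dual solution will also be of the form \eqref{e.h}.

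Let $P=P(a)$ be the orthogonal projection onto $\sqrt a\,\GG$, known as the transfer current matrix \cite{LP}. It is real and symmetric, and for every edge $o$,
\begin{equation}\label{e.P}
\sum_eP_{oe}^2=P_{oo}\le1 .
\end{equation}
The first lemma is deterministic. It describes how $H$ responds to a change of conductances.

\begin{lemma}\label{lem.det}
Let $H=H(a,g)$ and $H'=H(a',g)$.
\begin{enumerate}
\item[(a)] We have $\|H\|_{\ell^2}^2\le2\sum_eb_e|g_e|^2$.
\item[(b)] If $a=a'$ outside $\BB$, then $\|H\|_{\ell^2(\BB)}\le(b_\BB b'_\BB)^{1/2}\|H'\|_{\ell^2(\BB)}$.
\item[(c)] If $a=a'$ outside one edge $e$, then $|H_o-H_o'|\le b_eb_e'\,|P_{oe}|\,|H_e|$ for all $o\ne e$.
\item[(d)] Let $f,g$ be real and $F(a):=\langle(a-1)h(a,g),f\rangle$. If $a=a'$ outside one edge $e$, then $|F(a)-F(a')|\le b_eb_e'\,|H_e(a,g)|\,|H_e(a,f)|$.
\end{enumerate}
\end{lemma}

The second lemma improves \eqref{e.P} when only distant edges are counted.

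\begin{lemma}\label{lem.hole}
There is $\theta=\theta(d,\Lambda)\in(0,1)$ with the following property. Let $n$ be an integer with $2^n\ge C\gamma\Gamma^4$, let $L\ge4^{3n+2}$, and let $\BB$ be the set of edges contained in $\{|x|_\infty\le2\cdot4^{3n}\}$. There is an event $G$, depending only on $(a_e)_{e\in\BB}$, such that
\[
\Pm(G^c)\le2^{-\gamma n^2/4}
\qquad\text{and}\qquad
\sum_{e\notin\BB}P_{oe}^2\le\theta^n\quad\text{on $G$, for all }o=(0,i).
\]
\end{lemma}

\subsection{Concentration, plane waves, and buckling}

We use the following result of Boucheron, Bousquet, Lugosi and Massart.

\begin{lemma}[{\cite[Theorem~2]{BBLM}}]\label{lem.ES}
Let $Z$ be an integrable complex function of finitely many independent random variables $X=(X_e)$. Let $Z^{(e)}$ be obtained by replacing $X_e$ with an independent copy. For all real $s\ge2$,
\[
\|Z-\E Z\|_s\le8\sqrt s\ \Big\|\Big(\sum_e\E\big[|Z-Z^{(e)}|^2\,\big|\,X\big]\Big)^{\frac12}\Big\|_s .
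\]
\end{lemma}

(The reference bounds the positive and negative parts of a real $Z-\E Z$, each with a constant below $2\sqrt s$.) For i.i.d.\ $X_e$ and deterministic $g_e$, Minkowski's inequality then gives
\begin{equation}\label{e.sum}
\Big\|\sum_eg_e(X_e-\E X_e)\Big\|_s\le16\sqrt s\,\|X_e\|_s\,\|g\|_{\ell^2}.
\end{equation}

A \emph{plane wave} is a field $g(x)=\zeta\exp(\ii\,\omega\cdot x)$ with $\omega\in\frac{2\pi}L\Z^d$, $\zeta\in\C^d$ and $|\zeta|=1$. The constant field $\vec e_i$ is an example.

\begin{proposition}\label{prop.wave}
For every plane wave $g$ and every edge $e$,
\[
\|b_eH_e(a,g)\|_{2\gamma/3}\le(\gamma\Gamma)^{C_\Lambda}.
\]
\end{proposition}

These pointwise bounds imply the CLT scaling.

\begin{proposition}\label{prop.clt}
Let $\Xi:=(a-1)h(a,\vec e_i)$. For every real deterministic field $f$,
\[
\|\langle\Xi-\E\Xi,f\rangle\|_{\gamma/4}\le(\gamma\Gamma)^{C_\Lambda}\|f\|_{\ell^2}.
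\]
\end{proposition}

The gradients of both periodic correctors are bounded Fourier multipliers applied to $\Xi$. Theorem~\ref{thm} will therefore follow by letting $L\uparrow\infty$.

\section{Energy estimates and hole-filling}

\subsection{Proof of Lemma~\ref{lem.det}}

(a) The real part of $\langle ah-g,h-g\rangle=0$ gives
\[
\|H\|_{\ell^2}^2\le|\langle(a+1)h,g\rangle|\le\|H\|_{\ell^2}\,\|(a^{\frac12}+a^{-\frac12})g\|_{\ell^2},
\]
and $(a^{1/2}+a^{-1/2})^2=b+2\le2b$.

\smallskip
For the other parts we use that
\begin{equation}\label{e.diff}
h-h'\in\GG,\qquad ah-a'h'\perp\GG,\qquad\frac{(a_e+a_e')^2}{a_ea_e'}=2+\frac{a_e}{a_e'}+\frac{a_e'}{a_e}\le b_eb_e' .
\end{equation}

(b) In the identity $\operatorname{Re}\langle ah-a'h',h-h'\rangle=0$, the edges outside $\BB$ contribute $a|h-h'|^2\ge0$. Hence
\[
\sum_\BB|H|^2\le\sum_\BB(a+a')|h||h'|\le(b_\BB b_\BB')^{\frac12}\|H\|_{\ell^2(\BB)}\|H'\|_{\ell^2(\BB)}.
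\]
Take $\BB=\{e\}$ and exchange $a$ with $a'$. Together with \eqref{e.diff}, this shows that if $a=a'$ outside $e$, then
\begin{equation}\label{e.one}
a_e^{-\frac12}|a_e-a_e'|\,|h_e'|\le(b_eb_e')^{\frac12}|H_e'|\le b_eb_e'|H_e| .
\end{equation}

(c) By \eqref{e.diff}, the field $\sqrt a(h-h')$ belongs to $\sqrt a\,\GG$, and
\[
\sqrt a(h-h')-a^{-\frac12}(a'-a)h'=a^{-\frac12}(ah-a'h')\perp\sqrt a\,\GG .
\]
So $\sqrt a(h-h')=P\big(a^{-1/2}(a'-a)h'\big)$. Evaluate this at $o$, where $a_o=a_o'$, and use \eqref{e.one}.

\smallskip
(d) Let $\tilde h:=h(a,f)$, so that $\tilde h-f\in\GG$ and $a\tilde h-f\perp\GG$. By \eqref{e.diff},
\begin{align*}
F(a)-F(a')&=\langle ah-a'h',f\rangle-\langle h-h',f\rangle\\
&=\langle ah-a'h',\tilde h\rangle-\langle h-h',a\tilde h\rangle=(a_e-a_e')h_e'\tilde h_e .
\end{align*}
We conclude again by \eqref{e.one}.\qed

\subsection{Proof of Lemma~\ref{lem.hole}}

Let $Q_r:=\{|x|_\infty\le r\}$ and $V_r:=\{r\le|x|_\infty\le2r\}$, and let $\AN_r$ be the set of edges contained in $V_r$. We consider the $2n$ radii $r=4^j$ with $n<j\le3n$. The sets $\AN_r$ are disjoint subsets of $\BB$, and $r^d\le|\AN_r|\le Cr^d$. Call $r$ \emph{good} if the averages of $a^d$ and of $a^{-d}$ over $\AN_r$ are at most twice their expectations. Let $G$ be the event that at least $n$ radii are good.

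\subsubsection{Probability of $G$}
The variables $X_e:=a_e^{\pm d}/\E[a^{\pm d}]$ satisfy $\|X_e\|_{\gamma/d}\le\Gamma^{2d}$, because $\E[a^{\pm d}]\ge\E[a^{\mp d}]^{-1}\ge\Gamma^{-d}$. By \eqref{e.sum} with $s=\gamma/d\ge2$ and Markov's inequality, $r$ fails to be good with probability at most
\[
2\big(16\sqrt\gamma\,\Gamma^{2d}r^{-\frac d2}\big)^{\frac\gamma d}\le\big(C\gamma\Gamma^44^{-n}\big)^{\frac\gamma2}\le2^{-n\gamma/2}.
\]
These events are independent, and on $G^c$ at least $n$ of them occur. Hence $\Pm(G^c)\le4^n2^{-\gamma n^2/2}\le2^{-\gamma n^2/4}$.

\subsubsection{Decay across a good annulus}
For every real function $v$ there is $c\in\R$ such that
\[
\|v-c\|_{\ell^{2d/(d-1)}(V_r)}\le C\|\nabla v\|_{\ell^{2d/(d+1)}(\AN_r)} .
\]
This is the Poincar\'e--Sobolev inequality on $(-2,2)^d\setminus[-1,1]^d$, which is a connected Lipschitz domain since $d\ge2$. It is applied to the rescaled multilinear interpolant of $v$, and the exponents make it scale invariant. If $r$ is good, two applications of H\"older's inequality give
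\begin{equation}\label{e.poinc}
\sum_{e=(x,i)\in\AN_r}a_e|v(x)-c|^2\le C\|a\|_{\ell^d(\AN_r)}\|a^{-1}\|_{\ell^d(\AN_r)}\sum_{\AN_r}a|\nabla v|^2\le C\Lambda r^2\sum_{\AN_r}a|\nabla v|^2 .
\end{equation}

Now write $(P_{oe})_e=P\delta_o=\sqrt a\,\nabla v$ with $v$ real. Let $t(\rho)$ be the sum of $P_{oe}^2=a_e|\nabla_ev|^2$ over the edges not contained in $Q_\rho$. The function $t$ is non-increasing, and $t\le1$ by \eqref{e.P}. Since $P\delta_o-\delta_o\perp\sqrt a\,\GG$, we have $\langle a\nabla v,\nabla w\rangle=0$ whenever $\nabla_ow=0$. Choose
\[
w:=\eta\,(v-c),\qquad\eta(x):=\min\{1,(|x|_\infty/r-1)_+\}.
\]
Then $\nabla w=0$ on the edges contained in $Q_r$, and $\nabla w=\nabla v$ on the edges not contained in $Q_{2r}$. Every other edge $e=(x,i)$ belongs to $\AN_r$ and satisfies $|\nabla_ew|\le|\nabla_ev|+r^{-1}|v(x)-c|$. For good $r$, the Cauchy--Schwarz inequality and \eqref{e.poinc} yield, with $K:=C\Lambda^{1/2}$,
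\[
t(2r)\le\sum_{\AN_r}a|\nabla v||\nabla w|\le K\sum_{\AN_r}a|\nabla v|^2\le K\big(t(r/2)-t(2r)\big).
\]
Thus $t(2\cdot4^j)\le\theta\,t(2\cdot4^{j-1})$ whenever $4^j$ is good, where $\theta:=K/(K+1)$. On $G$ this happens at least $n$ times, so $t(2\cdot4^{3n})\le\theta^n$.\qed

\section{Proof of Proposition~\ref{prop.wave} and Proposition~\ref{prop.clt}}

We prove the two propositions in turn, and then pass from the torus to $\Z^d$.

\subsection{Proof of Proposition~\ref{prop.wave}}

Set $q:=2\gamma/3\ge8$, $H:=H(a,g)$ and $m_s:=\max_e\|H_e\|_s$. A translation multiplies $g$ by a number of modulus one, so $|H|$ is stationary. By Lemma~\ref{lem.det}(a), $m_q$ is finite. The same lemma and stationarity give $L^dm_2^2\le\E\|H\|_{\ell^2}^2\le2\Gamma L^d$, that is, $m_2^2\le2\Gamma$.

\subsubsection{Conditional moments}
We claim that for every set of edges $\BB$, every $o\in\BB$ and $s\in\{2,q\}$,
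\begin{equation}\label{e.cond}
\E_\BB[|H_o|^s]^{\frac1s}\le|\BB|\,(\Gamma b_\BB)^{\frac12}\,m_s .
\end{equation}
Let $a'$ be obtained from $a$ by resampling the conductances in $\BB$ independently. By Lemma~\ref{lem.det}(b),
\[
(b_\BB')^{-\frac s2}|H_o|^s\le b_\BB^{\frac s2}\,\|H'\|_{\ell^2(\BB)}^s .
\]
Here $b'_\BB$ is independent of $a$, while $H'$ has the law of $H$ and is independent of $(a_e)_{e\in\BB}$. Applying $\E_\BB$ and Minkowski's inequality, we get
\[
\E\big[b_\BB^{-\frac s2}\big]\,\E_\BB[|H_o|^s]\le b_\BB^{\frac s2}\,|\BB|^{\frac s2}m_s^s .
\]
Since $\E[b_\BB^{-s/2}]^{-1}\le\E[b_\BB^{s/2}]\le(|\BB|\Gamma)^{s/2}$, this proves \eqref{e.cond}. The case $\BB=\{e\}$ gives
\begin{equation}\label{e.bH}
\|b_eH_e\|_q\le\Gamma^{\frac12}\|b_e^{3/2}\|_q\,m_q\le\Gamma^2m_q ,
\end{equation}
so it is enough to bound $m_q$.

\subsubsection{Buckling}
Let $n,\BB,G$ be as in Lemma~\ref{lem.hole}, with $n$ to be chosen. Let $o=(0,i)$ be an edge with $\|H_o\|_q=m_q$. We split
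\[
|H_o|\le|\E_\BB H_o|+\one_{G^c}|H_o|+\one_G|H_o-\E_\BB H_o| .
\]
For the first term, \eqref{e.cond} with $s=2$ gives
\[
\|\E_\BB H_o\|_q\le|\BB|^{\frac32}\Gamma\,m_2 .
\]
For the second, recall that $G$ depends only on the conductances in $\BB$. By \eqref{e.cond} with $s=q$ and H\"older's inequality with $\frac1q=\frac1\gamma+\frac1{2\gamma}$,
\[
\|\one_{G^c}H_o\|_q\le|\BB|\,\Gamma^{\frac12}\|\one_{G^c}b_\BB^{1/2}\|_q\,m_q\le|\BB|^{\frac32}\Gamma\,2^{-n^2/4}\,m_q .
\]
For the third, we freeze the conductances in $\BB$ and apply Lemma~\ref{lem.ES} to the others. By Lemma~\ref{lem.det}(c) and $\E[(b_e')^2]\le\Gamma^2$, and then by H\"older's inequality for the weights $P_{oe}^2$,
\begin{align*}
\E\big[\one_G|H_o-\E_\BB H_o|^q\big]&\le(8\sqrt q\,\Gamma)^q\,\E\Big[\one_G\Big(\sum_{e\notin\BB}P_{oe}^2|b_eH_e|^2\Big)^{\frac q2}\Big]\\
&\le(8\sqrt q\,\Gamma)^q\,\theta^{n(\frac q2-1)}\,\E\Big[\sum_eP_{oe}^2|b_eH_e|^q\Big].
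\end{align*}
The last expectation does not change when $o$ is translated. We average it over the $L^d$ translates of $o$ and use $\sum_oP_{oe}^2\le1$. By \eqref{e.bH}, it is at most
\[
L^{-d}\sum_e\|b_eH_e\|_q^q\le d\,(\Gamma^2m_q)^q .
\]
Since $|\BB|\le C2^{6dn}$ and $\frac12-\frac1q\ge\frac14$, the three bounds add up to
\[
m_q\le C2^{9dn}\Gamma^{\frac32}+C\Big(\Gamma\,2^{9dn-n^2/4}+\sqrt\gamma\,\Gamma^3\theta^{n/4}\Big)m_q .
\]
Take $n:=\lceil C_\Lambda\log(\gamma\Gamma)\rceil$ with $C_\Lambda$ large. Then Lemma~\ref{lem.hole} applies, and the coefficient of $m_q$ on the right is at most $\frac12$. As $m_q<\infty$, we obtain $m_q\le C2^{9dn}\Gamma^{3/2}$, which is bounded by a power of $\gamma\Gamma$ depending only on $d$ and $\Lambda$.\qed

\subsection{Proof of Proposition~\ref{prop.clt}}

Set $p:=\gamma/4\ge3$. Then $2p+2\le2\gamma/3$, because $\gamma\ge12$. Let $M\ge1$ be the bound in Proposition~\ref{prop.wave}, and let $W_e:=b_e^2|H_e(a,\vec e_i)|^2$.

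\subsubsection{Reduction to plane waves}
For complex deterministic fields $f$, consider the Hermitian form
\[
\QQ(f):=\E\sum_eW_e^p\,|H_e(a,f)|^2 .
\]
If $f$ is a plane wave, H\"older's inequality and Proposition~\ref{prop.wave} bound each of the $dL^d$ terms by $M^{2p+2}$, while $\|f\|_{\ell^2}^2=L^d$. Plane waves span all fields, so $\QQ$ is finite. Since $W$ is stationary and $H(\tau_za,\tau_zf)=\tau_zH(a,f)$, we have $\QQ(\tau_zf)=\QQ(f)$ for all $z$. Plane waves with distinct frequencies are therefore orthogonal for $\QQ$, as they are in $\ell^2$. Expanding in Fourier modes, we obtain
\begin{equation}\label{e.Q}
\QQ(f)\le dM^{2p+2}\|f\|_{\ell^2}^2\qquad\text{for every }f .
\end{equation}

\subsubsection{The CLT scaling}
Let $f$ be real with $\|f\|_{\ell^2}=1$, and set $F:=\langle\Xi,f\rangle$. This variable is integrable by Lemma~\ref{lem.det}(a). Lemmas~\ref{lem.ES} and~\ref{lem.det}(d) give
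\[
\|F-\E F\|_p\le8\sqrt p\,\Gamma\,\|S^{\frac12}\|_p,\qquad S:=\sum_eW_e|H_e(a,f)|^2 .
\]
Let $N:=\|H(a,f)\|_{\ell^2}^2$. By Lemma~\ref{lem.det}(a) and Minkowski's inequality, $\|N\|_\gamma\le2\Gamma$. H\"older's inequality for the weights $|H_e(a,f)|^2$ reads
\[
S^p\le N^{p-1}\sum_eW_e^p|H_e(a,f)|^2 .
\]
We take the square root, and use the Cauchy--Schwarz inequality and \eqref{e.Q}:
\[
\E[S^{\frac p2}]\le\E[N^{p-1}]^{\frac12}\,\QQ(f)^{\frac12}\le(2\Gamma)^{\frac{p-1}2}d^{\frac12}M^{p+1}.
\]
Hence $\|F-\E F\|_p\le C\sqrt\gamma\,\Gamma^{3/2}M^2$.\qed

\subsection{Approximation argument and proof of Theorem~\ref{thm}}\label{sec.limit}

It suffices to prove \eqref{e.main}. Indeed, \eqref{e.balls} follows by taking $g=R^{d/2}|B_R|^{-1}\one_{B_R}\vec e_l$ for $1\le l\le d$. We keep $p=\gamma/4$.

If $d=1$, then $\nabla\sigma=0$ and $\nabla\phi=X-1$, where $X_e:=a_e^{-1}/\E[a^{-1}]$. As $\|X_e\|_p\le\Gamma^2$, the claim follows from \eqref{e.sum}.

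Let $d\ge2$. Let $a^L$ be the periodic extension of the conductances $a_{(x,i)}$ with $|x|_\infty<L/2$, and let $\phi_i^L,\sigma_{ijk}^L$ be the periodic solutions of \eqref{e.cor} for $a^L$. Their flux is $\Xi+\vec e_i+\nabla\phi_i^L$, so that
\[
-\Delta\phi_i^L=\nabla^*\cdot\Xi,\qquad-\Delta\sigma_{ijk}^L=\nabla_j\Xi_k-\nabla_k\Xi_j .
\]
With $z_j:=\exp(\ii\omega_j)-1$, the Fourier coefficients of the gradients at a non-zero frequency $\omega$ are
\[
\widehat{\nabla\phi_i^L}=-\frac{z\,(\bar z\cdot\hat\Xi)}{|z|^2},\qquad
\widehat{\nabla\sigma_{ijk}^L}=\frac{z\,(z_j\hat\Xi_k-z_k\hat\Xi_j)}{|z|^2},
\]
and they vanish at frequency zero. For each component $\psi^L$ we thus have $\nabla\psi^L=T\Xi$, where $T$ is a deterministic real operator of norm at most one on $\ell^2$ that annihilates constant fields. The field $\E\Xi$ is constant. Hence $\nabla\psi^L$ is centered, and Proposition~\ref{prop.clt} with $f=T^*g$ gives
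\begin{equation}\label{e.per}
\|\langle\nabla\psi^L,g\rangle\|_p\le(\gamma\Gamma)^{C_\Lambda}\|g\|_{\ell^2}
\end{equation}
for every finitely supported $g$ and all large $L$.

In particular, each $\nabla\psi^L(x)$ is bounded in $L^p(\Pm)$. Along a subsequence, these variables converge weakly to limits $\Psi(x)$, for all $x$ and all components. The limits are centered and curl-free, and they satisfy \eqref{e.per} by lower semicontinuity. They solve \eqref{e.cor} and have finite energy, since $p\ge3$, $a_e\in L^3(\Pm)$, and $a^L_e=a_e$ for large $L$.

To check stationarity, let $\chi$ be a bounded function of finitely many conductances. The law of $a^L$ is translation invariant, so that for $z\in\Z^d$ and large $L$,
\[
\E[\chi(\tau_za)\nabla\psi^L(x+z)]=\E[\chi(a)\nabla\psi^L(x)] .
\]
In the limit we find $\E[\chi(\tau_za)\Psi(a;x+z)]=\E[\chi(a)\Psi(a;x)]=\E[\chi(\tau_za)\Psi(\tau_za;x)]$. As $\chi$ is arbitrary, $\Psi$ is stationary. By Lemma~\ref{lem.unique}, $\Psi=\nabla\psi$, and \eqref{e.main} follows.\qed

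\section{Proof of Corollary~\ref{cor}}

If $g$ is a finitely supported unit flow from $0$ to $x$, then $\psi(x)-\psi(0)=\sum g\cdot\nabla\psi$. By Thomson's principle, the infimum of $\|g\|_{\ell^2}^2$ over such flows is the free effective resistance between $0$ and $x$ for unit conductances. This resistance is at most $|x|$ if $d=1$, at most $C\log(1+|x|)$ if $d=2$, and at most $C$ if $d\ge3$; see \cite[Chapters~2 and~9]{LP}. It remains to apply \eqref{e.main}.\qed

\appendix

\section{Uniqueness of correctors: proof of Lemma~\ref{lem.unique}}\label{app}

Let $v$ be the difference of two correctors. Then $\nabla^*\cdot a\nabla v=0$, and $\nabla v$ is stationary and centered with $\E[a|\nabla v|^2]<\infty$. Since $a^{-1}\in L^{d+1}(\Pm)$, H\"older's inequality gives $\nabla v\in L^s(\Pm)$ for $s:=\frac{2(d+1)}{d+2}>1$.

Extend $v$ by multilinear interpolation and set $v_r:=r^{-1}(v(r\,\cdot)-c_r)$, where $c_r$ is chosen so that $v_r$ has mean zero on $U:=(-3,3)^d$. By the ergodic theorem, almost surely $\nabla v_r\rightharpoonup0$ in $L^s(U)$ as $r\uparrow\infty$. As $\frac1s-\frac d{2(d+1)}=\frac1{d+1}<\frac1d$, the Rellich--Kondrachov theorem shows that $v_r\to0$ in $L^{2+2/d}(U)$. We test the equation with $\eta^2(v-c_r)$, where $\eta$ is a cut-off for the cube $Q_r$ in $Q_{2r}$. The resulting Caccioppoli inequality and H\"older's inequality give
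\[
r^{-d}\sum_{Q_r}a|\nabla v|^2\le C\Big(r^{-d}\sum_{Q_{3r}}a^{d+1}\Big)^{\frac1{d+1}}\|v_r\|_{L^{2+2/d}(U)}^2\longrightarrow0 .
\]
By the ergodic theorem again, $\E[a|\nabla v|^2]=0$.

The difference $w$ of two flux correctors then satisfies $\Delta w=0$. Hence $\nabla w=p_t*\nabla w$, where $p_t$ is the law of the lazy simple random walk after $t$ steps. By stationarity,
\[
\E|\nabla w(x)-\nabla w(0)|\le\|p_t(\cdot+x)-p_t\|_{\ell^1}\,\E|\nabla w(0)|\longrightarrow0\qquad\text{as }t\uparrow\infty .
\]
So $\nabla w$ is constant in space. It is deterministic by ergodicity, and it vanishes because it is centered.\qed

\end{document}
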